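\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{The Orbit Problem for Parametric Linear Dynamical Systems is Undecidable with Four Parameters}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{The Parametric Orbit Problem is Undecidable with Four Parameters}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Logic and verification}
\keywords{Orbit problem, parametric, linear dynamical systems, Hilbert's tenth problem}
\nolinenumbers
\hideLIPIcs

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fq}{\mathfrak{q}}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\maketitle

\begin{abstract}
We prove that the parametric version of the Kannan--Lipton Orbit Problem is undecidable, and that four parameters suffice.

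In this problem the entries of a square matrix $M$ and of two vectors $u,v$ are algebraic functions of real parameters. The question is whether $M(s)^nu(s)=v(s)$ for some parameter value $s$ and some positive integer $n$. Baier et al.\ showed that it is decidable for one parameter, and at least as hard as the order-5 Skolem Problem for two or more.

We reduce Hilbert's tenth problem to instances with four parameters in dimension eight, and also to instances with five parameters and polynomial entries. The cases of two and three parameters remain open.
\end{abstract}

\section{Introduction}

Kannan and Lipton~\cite{KL} gave a polynomial-time algorithm that decides whether some power of a rational matrix maps one given rational vector to another. To model systems whose coefficients are only partly known, Baier et al.~\cite{Baier} introduced the following generalisation.

\begin{problem}[Parametric Orbit Problem]\label{prob:main}
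The input is a $(d\times d)$-matrix $M$ and vectors $u,v$, all with entries that are real algebraic functions of $\ell$ real parameters. Decide whether $M(s)^nu(s)=v(s)$ for some $s\in\R^\ell$ and some integer $n\ge1$.
\end{problem}

They proved decidability for $\ell=1$, and reduced the Skolem Problem at order 5 to the case $\ell=2$. That reduction does not exclude an algorithm: the Skolem Problem is open, and is decidable under number-theoretic conjectures~\cite{LOW}. As far as we know, the decidability of \cref{prob:main} has remained open both for unrestricted $\ell$ and for each fixed $\ell\ge2$.

Our main result settles the unrestricted problem and every fixed $\ell\geq4$.

\begin{theorem}\label{thm:main}
\cref{prob:main} is undecidable in each of the following cases.
\begin{enumerate}
\item There are four parameters, $d=8$, the vector $u$ is constant, and all entries are analytic on the whole of $\R^4$.
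\item There are five parameters, $d=9$, the vector $u$ is constant, $M$ is one fixed matrix with affine entries, and the entries of $v$ are polynomials with real algebraic coefficients.
\end{enumerate}
\end{theorem}

Thus the decidability theorem of~\cite{Baier} cannot be extended beyond three parameters. We do not determine the exact threshold, since two and three parameters remain open. An algorithm for three would solve Hilbert's tenth problem in two unknowns (\cref{cor:three}), which is itself open.

The proof has two parts. The first gives an orbit access to integers. A Jordan block reads off the exponent $n$, and a rotation returns to its starting point at time $n$ exactly when its angle is $2\pi k/n$ for an integer $k$. Each integer costs one parameter. The rotations reveal their integers only up to the transcendental factor $\pi$, and we fix the scale by imposing a homogeneous equation $F(k)=1$. The obvious choice $k_1=1$ wastes an unknown. We use a Pell equation instead, which fixes the scale and also supplies a power of a quadratic unit.

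The second and main part shows that two further unknowns are then enough.

\begin{theorem}\label{thm:pell}
It is undecidable, given a positive integer $\Delta$ and a semialgebraic set $Z\subseteq\R^4$, whether $Z$ contains a point $(k_1,k_2,k_3,k_4)$ of positive integers with $k_2^2-\Delta k_1^2=1$.
\end{theorem}

The unknowns $k_3,k_4$ describe two consecutive terms of a second-order recurrence sequence. The index $j$ of these terms is not an unknown of the problem. Nevertheless, congruences and a two-sided inequality let us constrain the residues of $j$ modulo arbitrarily many periods, and these residues encode the unknowns of an arbitrary Diophantine equation.

\subsubsection*{Related work}

Karimov, Kelmendi, Ouaknine and Worrell~\cite{KKOW} proved that \emph{multiple} reachability, from a semialgebraic set under a fixed matrix, is undecidable. They use a separate visiting time for each Diophantine unknown, whereas \cref{prob:main} has a single time. Bell~\cite{Bell} obtained undecidability with a single time for the orbit of a subvariety under a quadratic map. Holden and Renner~\cite{HR} decide the Orbit Problem over fields of rational functions, where the equation must hold identically in the parameters.

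Hilbert's tenth problem is undecidable by the work of Davis, Putnam, Robinson and Matiyasevich~\cite{Mat}. Nine natural-number unknowns suffice~\cite{Jones}. Sun~\cite{Sun8} recently lowered this to eight, and a result of Sun and Xie with five integer unknowns is reported in~\cite{SunQ}. With the choice $k_1=1$, our reduction would turn the latter into undecidability for six parameters. We use none of these bounds, only the undecidability of the unrestricted problem.

Several ingredients are borrowed. Defining integers by trigonometric functions goes back to Richardson~\cite{Rich}, and Laczkovich~\cite{Lacz} removed $\pi$ from problems of that kind. From Matiyasevich's Diophantine definition of exponentiation~\cite{Mat} we take the square-divisibility argument in \cref{lem:cyc}(d). We also take his idea of a recurrence that is exponential modulo one number and linear modulo another. Recovering an exponent by reducing a quotient of powers modulo a suitable divisor is familiar from Denef~\cite{Denef}. The descent in \cref{sec:descent} is classical Vieta jumping. The function $h_m$ of \cref{sec:patterns} is a periodised homoclinic orbit of a toral automorphism, cf.~\cite{LS}, and \cref{lem:sieve} uses a Romanoff-type estimate~\cite{Rom}.

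\section{Preliminaries}\label{sec:prelim}

\subsection{Semialgebraic sets and algebraic functions}

Semialgebraic sets are given by first-order formulas over the real field with real algebraic coefficients. By quantifier elimination, each is effectively a Boolean combination of inequalities $R>0$, where $R$ has integer coefficients~\cite{BPR}. An analytic semialgebraic function on $\R^\ell$ is a real algebraic function in the sense of~\cite{Baier}. We need two further facts about a semialgebraic set $S\subseteq\R^\ell$.

First, $S$ is effectively a finite union of images of analytic semialgebraic maps $\R^\ell\to\R^\ell$. To see this, take a cylindrical decomposition of $S$~\cite[Chapters~5 and~11]{BPR}. Each cell is a graph or a band over a cell in $\R^{\ell-1}$, and is delimited by continuous roots of constant multiplicity of known polynomials. Such a root is a simple root of a derivative, so it is analytic along any analytic parametrisation of the base cell. Bands can be swept out using the functions $x/\sqrt{1+x^2}$, $x+\sqrt{1+x^2}$ and $x$. The claim follows by induction on $\ell$.

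Second, by a theorem of Motzkin~\cite{Motzkin}, $S$ is the projection of the real zero set of a polynomial in $\ell+1$ variables. For each degree, the existence of such a polynomial is a first-order statement. Hence one with real algebraic coefficients exists and can be found by search.

\subsection{Computation with a quadratic unit}

Let $\Omega$ be an even positive integer, and let $T>100$ satisfy $T\equiv-2\pmod\Omega$. Let $\eta>1$ be the root of $\eta+\eta^{-1}=T$, and put $\omega=\eta-\eta^{-1}$. Divisibility and coprimality refer to the ring of integers of $\Q(\eta)$, and a bar denotes conjugation, so that $\bar\eta=\eta^{-1}$. Put
\[
\tau(\alpha)=\frac{\alpha-\bar\alpha}{\omega},\qquad F_z=\tau(\eta^z),\qquad L_z=\eta^z+\eta^{-z}.
\]
The map $\tau$ is $\Q$-linear and sends $\Z[\eta]$ to $\Z$. Each $L_z$ is an even integer. For integers $f,f'$ we have
\begin{equation}\label{eq:ff}
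\alpha=(\eta-1)f+f'\quad\Longrightarrow\quad \tau(\alpha)=f,\qquad \tau(\alpha)-\tau(\alpha\eta^{-1})=f'.
\end{equation}

For an odd prime $p$, let $\Psi_p(t)=\sum_{|i|\le(p-1)/2}t^i$ and $C_p(z)=\Psi_p(\eta^z)$. This is a positive integer, and $\eta^{pz}-1$ equals $(\eta^z-1)C_p(z)$ up to a unit. The following lemma is proved in \cref{app:prelim}.

\begin{lemma}\label{lem:cyc}
Let $p\ne p'$ be odd primes dividing $\Omega$, let $z\ge1$, and let $C=C_p(z)$.
\begin{enumerate}[(a)]
\item For $m\in\Z$, we have $C\mid\eta^m-1$ if and only if $pz\mid m$.
\item If $z$ is odd, then $C$ is coprime to $\Omega$, and $\eta^z$ has order $p$ modulo every prime ideal dividing $C$. In particular $C$ is then coprime to $\eta^z-1$, to $\omega$, and to $\eta^m-1$ whenever $p\nmid m$.
\item If $m$ is odd and $p\nmid m$, then $C$ is coprime to $C_{p'}(m)$.
\item Let $m\geq1$ be odd, with $p\nmid m$. Then $C\mid C_p(m)$ if and only if $z\mid m$, and $C^2\mid C_p(m)$ if and only if $zC\mid m$.
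\end{enumerate}
\end{lemma}

\section{From Integer Points to the Orbit Problem}\label{sec:orbit}

For $\ell\ge2$ consider the following system of dimension $2\ell$:
\begin{gather*}
M_\ell(s)=\operatorname{diag}\left(
\begin{pmatrix}0&-1\\1&2-s_1\end{pmatrix},\dots,
\begin{pmatrix}0&-1\\1&2-s_{\ell-1}\end{pmatrix},
\begin{pmatrix}1&1\\0&1\end{pmatrix}\right),\\
u=(1,0,\dots,1,0,\;0,1)^\top,\qquad v(s)=(1,0,\dots,1,0,\;s_\ell,1)^\top .
\end{gather*}
The vector $(1,0)^\top$ is cyclic for each of the first $\ell-1$ blocks. So the $n$th power of such a block fixes it exactly when that power is the identity. This happens exactly when the eigenvalues of the block are distinct $n$th roots of unity. Hence $M_\ell(s)^nu=v(s)$ if and only if
\begin{equation}\label{eq:hit}
s_\ell=n\quad\text{and}\quad s_i=4\sin^2(\pi k_i/n)\ \text{ for integers } 0<k_i<n/2\quad(i<\ell).
\end{equation}

\begin{proposition}\label{prop:orbit}
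Let $F\in\Z[k_1,\dots,k_{\ell-1}]$ be homogeneous of positive degree, and let $Z\subseteq\R^\ell$ be semialgebraic. One can compute a semialgebraic set $S\subseteq\R^\ell$ such that the following are equivalent:
\begin{enumerate}[(i)]
\item $Z$ contains a point $k$ of positive integers with $F(k)=1$;
\item $M_\ell(s)^nu=v(s)$ for some $s\in S$ and $n\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Z$ as a Boolean combination of inequalities $R>0$ with integer coefficients. Define $\tilde Z$ by replacing each of them with $R>1/2$. The two sets have the same integer points. Let $e$ bound the degrees of $F$ and of all the $R$, and put $J=2e+1$.

Let $H$ be the Taylor polynomial of $\arcsin$ of degree $2J+1$. The Taylor coefficients lie in $[0,1]$, so
\begin{equation}\label{eq:taylor}
|H(x)-\arcsin x|\le n^{-J-1}\qquad\text{for } 0\le x\le n^{-1/2}\le 1/2 .
\end{equation}
Choose an interval $I\subseteq(3,4)$ with rational endpoints that contains $\pi$ and satisfies $|(\varpi/\pi)^{\deg F}-1|<1/2$ for all $\varpi\in I$.

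Let $n_0$ be a positive integer, fixed below. Define $S$ to be the set of $s$ for which there are $\varpi\in I$ and $\tilde k\in\tilde Z\cap[1,\infty)^\ell$ such that
\begin{gather*}
F(\tilde k)=1,\qquad s_\ell=n_0+\tilde k_\ell+16(\tilde k_1+\dots+\tilde k_{\ell-1})^2,\\
0<s_i\le 4/s_\ell,\qquad |H(\sqrt{s_i}/2)-\varpi\tilde k_i/s_\ell|\le s_\ell^{-J-1}\qquad(i<\ell).
\end{gather*}

Suppose (i) holds. Take $\tilde k=k$ and $\varpi=\pi$, let $n=s_\ell$ be as displayed, and define the other $s_i$ by \eqref{eq:hit}. For $i<\ell$ we have $k_i\le\sqrt n/4$, so $s_i\le4/n$. By \eqref{eq:taylor}, $s\in S$, and (ii) holds.

Suppose (ii) holds, and let $k_1,\dots,k_{\ell-1}$ be as in \eqref{eq:hit}. Put $\vartheta=\varpi/\pi$. By \eqref{eq:taylor}, $|k_i-\vartheta\tilde k_i|\le n^{-J}$ for $i<\ell$. All these numbers are $O(n)$, and here and below the implied constants are computable and independent of $n_0$. Therefore
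\[
F(k)=\vartheta^{\deg F}+O(n^{e-1-J}).
\]
Since $F(k)$ is an integer, it equals $1$ once $n_0$ is large. Then $\vartheta=1+O(n^{e-1-J})$, and so $k_i-\tilde k_i=O(n^{e-J})$.

The integer $k_\ell=n-n_0-16(k_1+\dots+k_{\ell-1})^2$ satisfies $k_\ell-\tilde k_\ell=O(n^{e+1-J})$. Hence $R(k)-R(\tilde k)=O(n^{2e-J})=O(1/n)$ for every $R$. Choose $n_0$ so that all these errors are below $1/2$. Then $k_\ell\ge1$, and $R(k)>0$ if and only if $R(\tilde k)>1/2$. So $k\in Z$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main} from \cref{thm:pell}]
Apply \cref{prop:orbit} with $\ell=4$ and $F=k_2^2-\Delta k_1^2$.

For the first case, write $S$ as a finite union of images of analytic semialgebraic maps $\phi\colon\R^4\to\R^4$. Then (ii) holds if and only if one of the finitely many instances $(M_4\circ\phi,\,u,\,v\circ\phi)$ is positive.

For the second case, write $S$ as the projection of the zero set of a polynomial $R(s_1,\dots,s_5)$. Add a ninth coordinate with matrix entry $1$, initial value $0$ and target value $R$.
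\end{proof}

Taking $\ell=3$ and $F=k_1$ in the first of these arguments gives the following.

\begin{corollary}\label{cor:three}
An algorithm for \cref{prob:main} with three parameters would decide whether a polynomial equation in two unknowns has a solution in positive integers.
\end{corollary}

\section{Four Unknowns: Overview of proof}\label{sec:overview}

It remains to prove \cref{thm:pell}. Fix $P\in\Z[\xi_1,\dots,\xi_\mu]$ of degree $e\ge1$, and let $\|P\|$ be the sum of the absolute values of its coefficients. We construct $\Delta$ and $Z$ such that $Z$ has a point of the required kind exactly when $P$ has an integer zero.

We first replace $P$ by a system of conditions on powers of $\eta$ (\cref{sec:system}). The Pell equation will supply $E=\eta^b$ for a large $b$. From $E$ we build a list of moduli (\cref{sec:moduli}) and a positive periodic sequence that is very small only near certain indices (\cref{sec:patterns}). The set $Z$ is defined in \cref{sec:Z}. The two directions of its correctness are proved in \cref{sec:sound,sec:complete}.

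The numbers $\Omega$ and $T$ are chosen last, in \cref{sec:patterns}. Every prime named below will divide $\Omega$, and we will have $\eta>4^e\|P\|$.

\subsection{A system of conditions on powers}\label{sec:system}

Put $\nu=2\mu+4$. For a Laurent polynomial $f=\sum_af_at^a$ in $t_0,\dots,t_\nu$ and for $z\in\Z^{\nu+1}$, write $f[z]=\sum_af_a\eta^{a\cdot z}$. Call $f$ \emph{symmetric} if its coefficients are integers and $f_a=f_{-a}$. In that case $f[z]\in\Z$.

Choose distinct primes $p_0,\dots,p_\mu,p_*\ge5$ with $p_0\ge2e+3$. Put $\tilde P(\xi)=2^eP(\xi/2)$ and $u_i=t_{2i-1}/t_{2i}$, and define
\begin{align*}
D_i&=\Psi_{p_i}(t_0)^2,& f_i&=u_i^{p_i}-2+u_i^{-p_i}\qquad(1\le i\le\mu),\\
D_0&=\Psi_{p_0}(t_0)^{2e+1},& f_0&=(t_0^{p_0}-t_0^{-p_0})^{2e}\;
\tilde P\left(\Big(\frac{u_i^{p_0}-u_i^{-p_0}}{t_0^{p_0}-t_0^{-p_0}}\Big)_{1\le i\le\mu}\right).
\end{align*}
These are all symmetric. For $f_0$, note that each monomial of $\tilde P$ contributes a product of $2e$ factors that change sign under $t\mapsto t^{-1}$. Write
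\[
\lambda(z)=z_1+\dots+z_{2\mu+2},\qquad z^*=z_0+\dots+z_\nu .
\]
We consider the following system in positive odd integers $z_0,\dots,z_\nu$:
\begin{equation}\label{eq:system}
\lambda(z)=L_{z_0},\qquad D_i[z]\mid f_i[z]\quad(0\le i\le\mu).
\end{equation}

\begin{lemma}\label{lem:system}
If \eqref{eq:system} has a solution, then $P$ has an integer zero. Conversely, if $P$ has an integer zero, then \eqref{eq:system} has a solution with two further properties:
\begin{itemize}
\item $z^*$ is a prime congruent to $2$ modulo $p_0\cdots p_\mu$;
\item the numbers $\Omega$, $z_0\cdots z_\nu$ and $z^*C_{p_*}(z^*)$ are pairwise coprime.
\end{itemize}
\end{lemma}

\begin{proof}
Let the $z_i$ be positive and odd, and put $\zeta_i=z_{2i-1}-z_{2i}$. For $i\ge1$, the number $f_i[z]$ equals $(\eta^{p_i\zeta_i}-1)^2$ up to a unit. By \cref{lem:cyc}(a), the $i$th divisibility says that $z_0\mid\zeta_i$.

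Suppose so, and write $\zeta_i=x_iz_0$. Each $x_i$ is even. Put $C=C_{p_0}(z_0)$ and $\beta=\eta^{p_0z_0}$, so that $\beta\equiv1\pmod C$. The integer $(\beta^{x_i}-\beta^{-x_i})/(\beta-\beta^{-1})$ is congruent to $x_i$ modulo $C$. Up to a unit, $\beta-\beta^{-1}=C(\eta^{z_0}-1)(\beta+1)$, and the last two factors are coprime to $C$ by \cref{lem:cyc}(b). So the divisibility with $i=0$ says that $C\mid\tilde P(x)$.

If also $\lambda(z)=L_{z_0}$, then $|x_i|\le2\eta^{z_0}$, and
\[
|\tilde P(x)|\le4^e\|P\|\,\eta^{ez_0}<\eta^{(e+1)z_0}<C .
\]
Hence a solution of \eqref{eq:system} gives $P(x/2)=0$.

Conversely, let $P(\xi)=0$, and put $\Omega'=\Omega\,C_{p_*}(1)$. Call a positive integer \emph{good} if it is coprime to $\Omega'$. By the Chinese remainder theorem, every even integer is a difference of two good integers, and every even integer above $2\Omega'$ is a sum of two.

Write $2\xi_i=n_i-n_i'$ with $n_i,n_i'$ good. Choose a large good $z_0$, and put $z_{2i-1}=n_iz_0$ and $z_{2i}=n'_iz_0$ for $1\le i\le\mu$. Choose good $z_{2\mu+1},z_{2\mu+2}$ with $\lambda(z)=L_{z_0}$. By Dirichlet's theorem there are good $z_{\nu-1},z_\nu$ for which $z^*$ is a prime exceeding $\Omega'$ in the required residue class. By the first part of the proof, \eqref{eq:system} holds.

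Only the coprimality of $C_{p_*}(z^*)$ and the $z_i$ still needs proof. Let $q$ be a prime dividing $C_{p_*}(z^*)$. By \cref{lem:cyc}(b), the order of $\eta$ modulo a prime ideal above $q$ is $p_*$ or $p_*z^*$. In the first case $q\mid C_{p_*}(1)$. In the second case $z^*\mid q^2-1$, so $q\ge z^*-1>z_i$. In both cases $q\nmid z_i$.
\end{proof}

\subsection{The moduli}\label{sec:moduli}

Choose further distinct odd primes $p'_0,\dots,p'_\nu$ and an integer $N\ge1$, and put
\[
g=\Psi_{p_*}(t_0\cdots t_\nu)^2\prod_{i=0}^{\nu}\Psi_{p'_i}(t_i)^N=\sum_{a\in\cS}\gamma_at^a ,
\]
where $\cS\subseteq\Z^{\nu+1}$ is the support of $g$. The polynomial $g$ is symmetric, and $\gamma_a\ge1$ for $a\in\cS$. The set $\cS$ is a union of overlapping translates of a box along the diagonal. So any two of its points are joined within $\cS$ by steps $\pm\mathbf e_i$, where the $\mathbf e_i$ are the unit vectors. It has a coordinatewise largest element $a^+$. Moreover $\gamma_{a^+}=1$, and $a^+-\mathbf e_i\in\cS$ for all $i$.

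We take $N$ so large that $\cS$ contains $\{-1,0,1\}^{\nu+1}$ and the supports of all $f_i$ and $D_i$. Let $a^*\in\cS$ be the vector with $a^*\cdot z=\lambda(z)$.

A \emph{relation} is a quadruple $\rho=(a_1,a_2,a_3,a_4)\in\cS^4$ with $a_1+a_2=a_3+a_4$. Choose a new odd prime $p_\rho$ for each relation. Let $\Pi$ be twice the product of all primes chosen so far. An integer $b>1$ is \emph{admissible} if $b\equiv1\pmod\Pi$, and we write $E=\eta^b$.

Choose distinct positive multiples $c_*$ and $c_\rho$ of $\Pi$, and put $m_*=c_*b+1$ and $m_\rho=c_\rho b+1$. Let $\iota$ range over the symbol $*$, the indices $0\le i\le\mu$, and the relations $\rho$. To each $\iota$ we attach a modulus $W_\iota$ and a Laurent polynomial $\alpha_\iota=\sum_{a\in\cS}\alpha_{\iota,a}t^a$:
\begin{align*}
W_*&=C_{p_*}(m_*),&\alpha_*&=(\eta-1)(t_0+t_0^{-1})+1,\\
W_i&=D_i|_{t_0=E},&\alpha_i&=(\eta-1)f_i+D_i,\\
W_\rho&=C_{p_\rho}(m_\rho),&\alpha_\rho&=t^{a_1}+t^{a_2}+3t^{a_3}+3t^{a_4}.
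\end{align*}
Put
\[
W=\prod_\iota W_\iota,\qquad B=W\,W_*\prod_{i=0}^\nu C_{p'_i}(b)^N .
\]
Both are Laurent polynomials in $\eta$ and $E$ with non-negative coefficients. Let $\Lambda$ be the largest exponent of $E$ in $B$.

Next we attach a \emph{period} $m_a$ to each $a\in\cS$. For $a\ne a^*$ let $m_a=c_ab+1$, where the $c_a\ge22\Lambda$ are distinct multiples of $\Pi$. Let $m_{a^*}=\kappa m_*$, where $\kappa$ is a power of two with $c_{a^*}:=\kappa c_*\ge22\Lambda$. Put
\[
Q=\prod_{a\in\cS}(L_{m_a}-2),\qquad U_\iota=QW/W_\iota .
\]
For admissible $b$, no odd prime factor of $\Pi$ divides $b$ or any of $m_*,m_\rho,m_a$. By \cref{lem:cyc}(b,c), the numbers $Q$ and $W_\iota$ are therefore pairwise coprime. In particular $U_\iota$ is invertible modulo $W_\iota$.

\subsection{Periodic patterns}\label{sec:patterns}

For the moment, treat $\eta$ and $E$ as independent indeterminates, and read $\eta^{cb+i}$ as $E^c\eta^i$. For each $a\in\cS$ we construct a Laurent polynomial
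\begin{equation}\label{eq:delta}
\delta_a=\gamma_a\big(E^{4\Lambda}+\eta^{m_a}E^{-4\Lambda}\big)+[a=a^+]\,\eta^{m_a}E^{1-9\Lambda}+\delta_a',
\end{equation}
where $[a=a^+]$ is $1$ if $a=a^+$ and $0$ otherwise. We require that $\delta'_a$ have non-negative integer coefficients, that the exponents of $E$ in $\delta_a'$ be exactly the integers in $[9\Lambda,c_a-9\Lambda]$, and that
\begin{equation}\label{eq:deltamod}
\delta_a\equiv(\eta^{m_a}-1)\sum_\iota\frac{W}{W_\iota}\,\alpha_{\iota,a}\pmod W .
\end{equation}

To achieve this, start with $\delta'_a=\sum_{c=9\Lambda}^{c_a-9\Lambda}E^c$. The highest and lowest terms of $W$ with respect to $E$ are monomials with coefficient $1$. By division with remainder, we can make \eqref{eq:deltamod} hold by adding a polynomial whose $E$-exponents lie in $[9\Lambda,11\Lambda]$. Write it as $R^+-R^-$, where $R^\pm$ have non-negative coefficients. Then also add $R^-W/W_{\mathrm{low}}$, where $W_{\mathrm{low}}$ is the lowest term of $W$. This cancels $-R^-$ and introduces only $E$-exponents in $[9\Lambda,13\Lambda]$.

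Let $\Sigma$ be the sum of all coefficients of all the $\delta_a$. Nothing so far depends on the value of $\eta$. We now put $\Omega=(\max_ac_a)!$ and fix $T\equiv-2\pmod\Omega$ with $\eta>\max(100\Sigma,4^e\|P\|)$.

From here on $b$ is admissible and sufficiently large. Unless stated otherwise, implied constants and thresholds on $b$ are computable from $P$. We write $f\asymp f'$ for positive quantities with $f=O(f')$ and $f'=O(f)$. For example, $B\asymp E^\Lambda$.

Write $\delta_a=\sum_{r\in\cD_a}\eta^r$, where $\cD_a$ is a multiset of integers of the form $cb+O(1)$. Its least element is $4\Lambda b$ and its greatest is $m_a-4\Lambda b$. Consecutive elements differ by at most $5\Lambda b+O(1)$. For $y\in\Z$ define
\[
h_m(y)=\frac1\omega\sum_{i\in\Z}\eta^{-|y+im|},\qquad
\Theta(y)=\sum_{a\in\cS}\ \sum_{r\in\cD_a}h_{m_a}(r+y).
\]
The function $h_m$ has period $m$. Summing the geometric series gives, for $0\le y\le m$,
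\begin{equation}\label{eq:h}
h_m(y)=\frac{\eta^{-y}+\eta^{y-m}}{\omega(1-\eta^{-m})}=\frac{F_y+F_{m-y}}{L_m-2}=\tau\Big(\frac{\eta^y}{\eta^m-1}\Big).
\end{equation}
Also, $h_m(y+1)-Th_m(y)+h_m(y-1)$ equals $-1$ if $m\mid y$, and $0$ otherwise. Consequently $Q\Theta(y)$ is an integer, and
\begin{equation}\label{eq:Theta}
Q\Theta(y+1)\equiv T\,Q\Theta(y)-Q\Theta(y-1)\pmod Q,\qquad 0<\Theta(y)\le2\Sigma/\omega<1/10 .
\end{equation}

\subsection{The semialgebraic set}\label{sec:Z}

Put $\Delta=(L_\Pi/2)^2-1$. The positive solutions of $k_2^2-\Delta k_1^2=1$ are given by $k_2+k_1\sqrt\Delta=\eta^{\Pi n}$ with $n\ge1$. They therefore correspond to the admissible $b$, through $E=\eta(k_2+k_1\sqrt\Delta)$.

Let $\cR$ be the ring of integer-valued functions of admissible $b$ that are given by polynomials in $\Q[k_1,k_2]$. It contains every $L_{cb+i}$ and $F_{cb+i}$, and hence $Q$, $B$, the $W_\iota$ and the $U_\iota$. By \eqref{eq:h}, $Q\Theta(0)$ and $Q\Theta(1)$ agree with elements of $\cR$ for large $b$. The next lemma is proved in \cref{app:overview}.

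\begin{lemma}\label{lem:crt}
Any two of $Q$ and the $W_\iota$ generate the unit ideal of $\cR$, and witnesses for this can be computed.
\end{lemma}

Consider the following congruences on $A$, $X$ and $Y$:
\begin{equation}\label{eq:cong}
\begin{array}{l|ccc}
\text{modulus}&A&X&Y\\\hline
Q&T&Q\Theta(0)&Q\Theta(1)\\
W_\rho&T&0&\text{arbitrary}\\
W_i&2&0&\text{arbitrary}\\
W_*&2&0&U_*
\end{array}
\end{equation}
By \cref{lem:crt} we can compute a solution $A,X_0,Y_0\in\cR$. Adding $QWL_{cb}$ to $A$, for a large constant $c$, ensures that $A\ge E^{10\Lambda}$. We fix this $A$. The pairs $(X,Y)$ satisfying \eqref{eq:cong} are exactly
\begin{equation}\label{eq:XY}
X=X_0+QWk_3,\qquad Y=Y_0+QW_*k_4\qquad(k_3,k_4\in\Z).
\end{equation}
We impose on them the inequalities
\begin{equation}\label{eq:ineq}
0<X<Y,\qquad \tfrac23BE^{1-5\Lambda}<\Xi(X,Y)-2B<\tfrac12,
\end{equation}
where
\[
\Xi(X,Y)=\omega E^{4\Lambda}\,\frac{X^2-AXY+Y^2}{AQ^2}.
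\]

\begin{lemma}\label{lem:sound}
There is a computable $b_0$ with the following property. If \eqref{eq:cong} and \eqref{eq:ineq} have an integer solution $(X,Y)$ for some admissible $b\ge b_0$, then \eqref{eq:system} has a solution.
\end{lemma}

\begin{lemma}\label{lem:complete}
Suppose $P$ has an integer zero. Then for arbitrarily large admissible $b$, the conditions \eqref{eq:cong} and \eqref{eq:ineq} have integer solutions with $X$ arbitrarily large.
\end{lemma}

\begin{proof}[Proof of \cref{thm:pell} from these lemmas]
Let $Z$ be the set of $(k_1,\dots,k_4)$ such that $E\ge\eta^{b_0}$ and the pair \eqref{eq:XY} satisfies \eqref{eq:ineq}. This set is semialgebraic and computable from $P$. By \cref{lem:system,lem:sound,lem:complete}, it contains a point of positive integers with $k_2^2-\Delta k_1^2=1$ if and only if $P$ has an integer zero. The latter property is undecidable~\cite{Mat}.
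\end{proof}

\subsection{The basic estimate}

Both lemmas concern integer sequences with
\begin{equation}\label{eq:rec}
x_{i+1}=Ax_i-x_{i-1}.
\end{equation}
For such a sequence, $x_i^2-Ax_ix_{i+1}+x_{i+1}^2=x_i^2-x_{i-1}x_{i+1}$ does not depend on $i$. Hence neither does $\Xi(x_i,x_{i+1})$. Both proofs use the following computation.

\begin{lemma}\label{lem:estimate}
Let $j$, $w\ge1$ and $y_a$ $(a\in\cS)$ be integers with $y_a\equiv-j\pmod{m_a}$ and $|y_a|\le2\Lambda b$. Put
\begin{gather*}
x_0=Q\Theta(-j),\qquad x_{-1}=Q\Theta(-j-1)-Qw,\\
\hat g=\sum_a\gamma_aL_{y_a},\qquad \hat\alpha_\iota=\sum_a\alpha_{\iota,a}\eta^{y_a}.
\end{gather*}
Then, for every $\iota$,
\begin{equation}\label{eq:residues}
x_0\equiv U_\iota\,\tau(\hat\alpha_\iota),\qquad x_{-1}\equiv U_\iota\,\tau(\hat\alpha_\iota\eta^{-1})-Qw\pmod{W_\iota}.
\end{equation}
Moreover $\omega E^{4\Lambda}\Theta(-j)\ge\hat g$. If $w\hat g\le3B$, then
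\begin{equation}\label{eq:Xi}
\Xi(x_{-1},x_0)=w\hat g+w\eta^{y_{a^+}}E^{1-5\Lambda}-\varepsilon+O(E^{-4\Lambda}),\qquad\text{where }\ \varepsilon\asymp\hat g^2E^{-4\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Let $i\in\{0,-1\}$. For $r\in\cD_a$ we have $0\le r+y_a+i\le m_a$, so \eqref{eq:h} gives
\[
Q\Theta(-j+i)=\sum_a\tau\Big(\frac{Q}{\eta^{m_a}-1}\,\delta_a\,\eta^{y_a+i}\Big).
\]
Each $Q/(\eta^{m_a}-1)$ lies in $\Z[\eta]$. Substituting \eqref{eq:deltamod} and reducing modulo $W_\iota$ yields \eqref{eq:residues}.

Now use the first formula in \eqref{eq:h}, and consider the contributions to $\omega\Theta(-j)$ of the terms of \eqref{eq:delta}. The first two terms give $\gamma_aL_{y_a}E^{-4\Lambda}$, and the third gives $\eta^{y_{a^+}}E^{1-9\Lambda}$. Everything else is non-negative and is $O(\eta^{|y_a|}E^{-9\Lambda})$. Since $\eta^{|y_a|}\le\hat g$, we obtain
\[
\omega E^{4\Lambda}\Theta(-j)=\hat g+\eta^{y_{a^+}}E^{1-5\Lambda}+O(\hat gE^{-5\Lambda}),
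\]
with a non-negative error term. As $h_m(y-1)/h_m(y)\in[\eta^{-1},\eta]$, we also have $\Theta(-j-1)\asymp\Theta(-j)\asymp\hat gE^{-4\Lambda}$. Finally,
\[
\Xi(x_{-1},x_0)=\omega E^{4\Lambda}\Theta(-j)\big(w-\Theta(-j-1)\big)+\omega E^{4\Lambda}\,\frac{x_0^2+x_{-1}^2}{AQ^2}.
\]
If $w\hat g\le3B$, the last term is $O(E^{4\Lambda}w^2/A)=O(E^{-4\Lambda})$. This gives \eqref{eq:Xi}, with $\varepsilon=\omega E^{4\Lambda}\Theta(-j)\Theta(-j-1)$.
\end{proof}

\section{From a point of \texorpdfstring{$Z$}{Z} to a zero of \texorpdfstring{$P$}{P}}\label{sec:sound}

This section proves \cref{lem:sound}. Let $(X,Y)$ satisfy \eqref{eq:cong} and \eqref{eq:ineq}.

\subsection{Descent}\label{sec:descent}

Extend $X,Y$ in both directions to a sequence satisfying \eqref{eq:rec}. Since $\Xi(X,Y)>0$, we have $x_{i-1}x_{i+1}<x_i^2$ for all $i$. So $0<x_i<x_{i+1}$ implies $x_{i-1}<x_i$. Going backwards we must reach a non-positive term, and we can index the sequence so that
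\[
x_{-1}\le0<x_0,\qquad (X,Y)=(x_j,x_{j+1}),\qquad j\ge0 .
\]
By \eqref{eq:Theta} and the first row of \eqref{eq:cong}, $x_i\equiv Q\Theta(i-j)\pmod Q$ for all $i$. Hence $x_{-1}=Q\Theta(-j-1)-Qw$ for an integer $w\ge1$, and $|x_{-1}|\ge0.9\,Qw$. It follows that
\begin{equation}\label{eq:apriori}
0.9\,w\,\omega E^{4\Lambda}\,x_0/Q\ \le\ \Xi(x_{-1},x_0)\ <\ 2B+\tfrac12 .
\end{equation}
Thus $x_0/Q=O(E^{-3\Lambda})$, and in particular $x_0=Q\Theta(-j)$.

All terms in the sum defining $\Theta(-j)$ are positive, so each of them is $O(E^{-3\Lambda})$. Therefore $j$ is at distance at least $3\Lambda b-O(1)$ from the set $\cD_a+m_a\Z$, for every $a$. The gaps of this set have length at most $5\Lambda b+O(1)$, except for the translates of $(-4\Lambda b,4\Lambda b)$. So $j$ lies in such a translate, and $-j\equiv y_a\pmod{m_a}$ for some $y_a$ with $|y_a|\le\Lambda b+O(1)$.

We may now use \cref{lem:estimate} and its notation. By \eqref{eq:apriori} we have $w\hat g\le3B$, so \eqref{eq:Xi} applies and gives $\Xi(X,Y)=w\hat g+O(E^{-1})$. Since $w\hat g$ and $B$ are integers, \eqref{eq:ineq} forces
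\begin{equation}\label{eq:product}
w\hat g=2B .
\end{equation}
Substituting this in \eqref{eq:Xi}, the lower bound in \eqref{eq:ineq} becomes
\[
\varepsilon<\Big(\frac{2\eta^{y_{a^+}}}{\hat g}-\frac23\Big)BE^{1-5\Lambda}+O(E^{-4\Lambda}).
\]
Here $BE^{1-5\Lambda}\asymp E^{1-4\Lambda}$, the bracket is bounded, and $\varepsilon\asymp\hat g^2E^{-4\Lambda}$ is positive. We conclude that
\begin{equation}\label{eq:small}
2\eta^{y_{a^+}}>0.6\,\hat g\qquad\text{and}\qquad\hat g^2=O(E).
\end{equation}
Every $\hat\alpha_\iota$, and its conjugate, is $O(\hat g)$.

\subsection{Linear relations}

Fix a relation $\rho=(a_1,a_2,a_3,a_4)$, and write $\alpha=\hat\alpha_\rho$, $p=p_\rho$ and $m=m_\rho$. By \eqref{eq:product}, $W_\rho$ divides $w\hat g$. So \eqref{eq:residues} gives
\[
\hat gx_i\equiv\hat g\,U_\rho\,\tau(\alpha\eta^i)\pmod{W_\rho}
\]
for $i=0,-1$. As $A\equiv T\pmod{W_\rho}$, this holds for all $i$. Taking $i=j$ and using $W_\rho\mid X$, we find that $W_\rho$ divides $\hat g(\alpha\eta^{2j}-\bar\alpha)$.

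Choose $r\equiv2j\pmod{pm}$ with $|r|\le pm/2$. Then $W_\rho$ also divides $\hat g(\alpha\eta^r-\bar\alpha)$. The norm of this number is $O(\hat g^4\eta^{|r|})=O(E^2\eta^{pm/2})$. On the other hand $W_\rho^2>\eta^{(p-1)m}\ge E^3\eta^{pm/2}$, because $m\ge6b$. Hence $\alpha\eta^r=\bar\alpha$.

Both sides of this equation are sums of powers of $\eta$ with coefficients between $0$ and $8$. Since $\eta>100$, they agree coefficient by coefficient. A coefficient $n+3n'$ with $n,n'\in\{0,1,2\}$ determines $n$ and $n'$. So $\{y_{a_1}+r,\,y_{a_2}+r\}=\{-y_{a_1},-y_{a_2}\}$ as multisets, and likewise for $a_3,a_4$. Summing gives
\[
y_{a_1}+y_{a_2}=-r=y_{a_3}+y_{a_4}.
\]

Put $\sigma=y_{\mathbf0}$ and $z_i=y_{\mathbf e_i}-\sigma$. The relations $(a+\mathbf e_i,\mathbf0,a,\mathbf e_i)$ give $y_{a+\mathbf e_i}=y_a+z_i$ whenever $a$ and $a+\mathbf e_i$ lie in $\cS$. As $\cS$ is connected by such steps,
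\[
y_a=\sigma+a\cdot z\qquad(a\in\cS).
\]

\subsection{The modulus \texorpdfstring{$W_*$}{W*}}

By the last row of \eqref{eq:cong},
\begin{equation}\label{eq:linear}
x_i\equiv(i-j)U_*\pmod{W_*}\qquad\text{for all } i.
\end{equation}
Put $n_*=\tau(\hat\alpha_*)-\tau(\hat\alpha_*\eta^{-1})$. Computing $x_0-x_{-1}$ from both \eqref{eq:residues} and \eqref{eq:linear}, we get
\begin{equation}\label{eq:nstar}
U_*(n_*-1)+Qw\equiv0\pmod{W_*}.
\end{equation}
Multiplying by $\hat g$ shows that $W_*$ divides $\hat g(n_*-1)$. This number is $O(E)$, whereas $W_*>E^6$. So $n_*=1$, and \eqref{eq:nstar} gives $W_*\mid w$.

Since $\hat\alpha_*=\eta^\sigma\big((\eta-1)L_{z_0}+1\big)$, we have
\[
1=n_*=(T-2)L_{z_0}F_\sigma+F_\sigma-F_{\sigma-1}.
\]
For $\sigma>0$ the right side exceeds $1$. For $\sigma<0$ it is at most $-2(T-2)F_{|\sigma|}+(T-1)F_{|\sigma|}$, which is negative. Therefore $\sigma=0$. This has three consequences.

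First, $\hat g=2g[z]$, and $\hat\alpha_\iota=\alpha_\iota[z]$ for every $\iota$.

Second, \eqref{eq:small} gives $\eta^{a^+\cdot z}>0.6\,g[z]\ge0.6\,\eta^{a^+\cdot z}(1+\eta^{-z_i})$. So $z_i\ge1$ for every $i$.

Third, \eqref{eq:ff}, \eqref{eq:residues} and \eqref{eq:linear} give
\begin{equation}\label{eq:link}
-j\equiv L_{z_0}\pmod{W_*}.
\end{equation}

\subsection{Divisibility}

Put $G=C_{p_*}(z^*)$. By \eqref{eq:product} we have $w\,g[z]=B$. Since $W_*\mid w$, it follows that
\[
g[z]=G^2\prod_iC_{p'_i}(z_i)^N\qquad\text{divides}\qquad B/W_*=W\prod_iC_{p'_i}(b)^N .
\]
By \cref{lem:cyc}(c), each factor on the left is coprime to all factors on the right except the one built from the same prime. Hence $G^2\mid W_*$ and $C_{p'_i}(z_i)\mid C_{p'_i}(b)$ for all $i$. In particular $g[z]$ divides $B/W$, so $W\mid w$. By \cref{lem:cyc}(d), $G\mid m_*$ and $z_i\mid b$. As $b$ is odd, so is every $z_i$.

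Now $G$ divides both $m_{a^*}$ and $W_*$. Using $y_{a^*}=\lambda(z)$ and \eqref{eq:link}, we obtain
\[
\lambda(z)\equiv-j\equiv L_{z_0}\pmod G .
\]
Both $\lambda(z)$ and $L_{z_0}$ are positive and smaller than $L_{z^*}<G$. So $\lambda(z)=L_{z_0}$.

Finally let $0\le i\le\mu$. Modulo $W_i$ we have $A\equiv2$ and $w\equiv0$. By \eqref{eq:ff} and \eqref{eq:residues},
\[
0\equiv X\equiv x_0+j(x_0-x_{-1})\equiv U_i\big(f_i[z]+jD_i[z]\big)\pmod{W_i}.
\]
Since $z_0\mid b$, \cref{lem:cyc}(d) shows that $D_i[z]\mid W_i$. Hence $D_i[z]\mid f_i[z]$. Thus $z$ solves \eqref{eq:system}, which proves \cref{lem:sound}.

\section{From a zero of \texorpdfstring{$P$}{P} to a point of \texorpdfstring{$Z$}{Z}}\label{sec:complete}

This section proves \cref{lem:complete}. Fix a solution $z$ of \eqref{eq:system} with the additional properties in \cref{lem:system}, and put $G=C_{p_*}(z^*)$. Implied constants may now depend on $z$. The following lemma, proved in \cref{app:complete}, chooses $b$.

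\begin{lemma}\label{lem:sieve}
There are arbitrarily large admissible $b$ such that $z_0\cdots z_\nu\mid b$, $z^*G\mid m_*$, and the following numbers are pairwise coprime:
\[
m_a\ \ (a\ne a^*),\qquad p_\rho m_\rho\ \ (\rho\text{ a relation}),\qquad W_i\ \ (0\le i\le\mu),\qquad m_{a^*}W_* .
\]
\end{lemma}

Take such a $b$, and put $y_a=a\cdot z$. Each $p_\rho m_\rho$ is odd. By the Chinese remainder theorem there are arbitrarily large $j$ with
\begin{align*}
j&\equiv-y_a&&\pmod{m_a}&&(a\ne a^*),\\
2j&\equiv-y_{a_1}-y_{a_2}&&\pmod{p_\rho m_\rho}&&(\rho=(a_1,a_2,a_3,a_4)),\\
j&\equiv-f_i[z]/D_i[z]&&\pmod{W_i}&&(0\le i\le\mu),\\
j&\equiv-L_{z_0}&&\pmod{m_{a^*}W_*}.
\end{align*}
Since $y_{a^*}=\lambda(z)=L_{z_0}$, the first congruence also holds for $a^*$.

By \cref{lem:cyc}(d), $g[z]$ divides $B/W$. So $w=B/g[z]$ is a positive multiple of $W$. Define $x_{-1}$ and $x_0$ as in \cref{lem:estimate}, continue the sequence by \eqref{eq:rec}, and put $(X,Y)=(x_j,x_{j+1})$. As $x_{-1}<0<x_0$, the sequence $x_0,x_1,\dots$ is positive and strictly increasing. Hence $0<X<Y$, and $X$ grows with $j$.

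We check the four rows of \eqref{eq:cong}. The first follows from \eqref{eq:Theta}. For the others we use \eqref{eq:residues}, in which $w\equiv0$ and $\hat\alpha_\iota=\alpha_\iota[z]$.
\begin{itemize}
\item Modulo $W_\rho$ we have $X\equiv U_\rho\tau(\hat\alpha_\rho\eta^j)$. Multiplication by $\eta^{-y_{a_1}-y_{a_2}}$ sends $\hat\alpha_\rho$ to its conjugate. So the choice of $j$ gives $W_\rho\mid\omega\,\tau(\hat\alpha_\rho\eta^j)$. Since $\omega$ is coprime to $W_\rho$, we get $X\equiv0$.
\item Modulo $W_i$ we have $X\equiv U_i(f_i[z]+jD_i[z])\equiv0$.
\item Modulo $W_*$ we have $x_i\equiv U_*(L_{z_0}+i)$ for all $i$. So $X\equiv0$ and $Y\equiv U_*$.
\end{itemize}

It remains to bound $\Xi$. Here $\hat g=2g[z]$ is independent of $b$, and $w\hat g=2B$. So \eqref{eq:Xi} reads
\[
\Xi(X,Y)-2B=\frac{\eta^{a^+\cdot z}}{g[z]}\,BE^{1-5\Lambda}+O(E^{-4\Lambda}).
\]
All the $z_i$ are positive, so $\eta^{a\cdot z}\le\eta^{a^+\cdot z-1}$ for every $a\in\cS\setminus\{a^+\}$. As $\sum_a\gamma_a\le\Sigma<\eta/100$, the fraction lies in $(0.99,1]$. Since $BE^{1-5\Lambda}\asymp E^{1-4\Lambda}$, the inequalities \eqref{eq:ineq} hold for large $b$. This proves \cref{lem:complete}, and with it \cref{thm:pell,thm:main}.

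\appendix

\section{Additional Material for Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of \cref{lem:cyc}]
(a) The order $r$ of $\eta$ modulo $C$ divides $pz$. Taking norms in $C\mid\eta^r-1$ gives $C^2\le L_r-2<\eta^r$. Since $C^2>\eta^{(p-1)z}\ge\eta^{pz/2}$, we have $r>pz/2$, and so $r=pz$.

(b) Modulo $\Omega$ we have $L_n\equiv2(-1)^n$. For odd $z$ this gives $C\equiv\pm1\pmod\Omega$. Let $\fq$ be a prime ideal dividing $C$. Then $\eta^{pz}\equiv1\pmod\fq$. If $\eta^z\equiv1$, then $C\equiv p$, so $\fq\mid p$; this is impossible because $p\mid\Omega$. So $\eta^z$ has order $p$. Hence the order of $\eta$ is a multiple of $p$, and the remaining assertions follow. For $\omega$, use $\omega=\eta^{-1}(\eta^2-1)$.

(c) Let $\fq$ divide both $C$ and $C_{p'}(m)$. By (b), applied to $C_{p'}(m)$, we have $\fq\nmid p$. As in (b), $\eta^z$ then has order $p$ modulo $\fq$. But the order of $\eta$ divides $p'm$, which is coprime to $p$.

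(d) If $C\mid C_p(m)$, then $z\mid m$ by (a). So in proving either equivalence we may assume that $m=zn$, and then $z$ is odd. By (b), $C$ is coprime to $\eta^m-1$. Put $\beta=\eta^{pz}$. For $i=1,2$ it follows that $C^i\mid C_p(m)$ if and only if $C^i\mid\beta^n-1$. For $i=1$ this holds by (a). For $i=2$, note that $\beta^n-1\equiv n(\beta-1)\pmod{C^2}$, and that $(\beta-1)/C$ is coprime to $C$ by (b). So $C^2\mid\beta^n-1$ if and only if $C\mid n$.
\end{proof}

\section{Additional Material for Section~\ref{sec:overview}}\label{app:overview}

\begin{proof}[Proof of \cref{lem:crt}]
Let $f$ be one of the $W_\iota$, and let $f'$ be $Q$ or another of the $W_\iota$. The complex points of the conic $k_2^2-\Delta k_1^2=1$ are parametrised by $E\in\mathbb C\setminus\{0\}$. We first show that $f$ and $f'$ have no common zero on it.

At a zero of $f$ we have $E^c\eta^i=\zeta$. Here $\zeta$ is a primitive $p$th root of unity for the prime $p$ attached to $f$, and $cb+i$ is one of $b$, $m_*$, $m_\rho$, so that $\gcd(c,i)=1$. At a zero of $f'$ we have $E^{c'}\eta^{i'}=1$, for a linear form $c'b+i'$ whose values at admissible $b$ are coprime to $p$. At a common zero, $\eta^{ic'-i'c}=\zeta^{c'}$, and hence $ic'=i'c$. So $(c',i')=r(c,i)$ for an integer $r$, and $\zeta^r=1$. Then $p$ divides $c'b+i'$, a contradiction.

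By the Nullstellensatz, the ideal $(f,f')$ of $\cR$ therefore contains a computable positive integer $n$. The values of $f$ and $f'$ are coprime at each admissible $b$. So modulo each prime power dividing $n$, one of the two values is a unit. By Euler's theorem, $f''=(1-f^{\varphi(n)})(1-f'^{\,\varphi(n)})$ takes only values divisible by $n$, that is, $f''/n\in\cR$. Thus $f''$ lies in $(f,f')$. Expanding the product shows that $1-f''$ does too.
\end{proof}

\section{Additional Material for Section~\ref{sec:complete}}\label{app:complete}

\begin{proof}[Proof of \cref{lem:sieve}]
Impose the following congruences on $b$:
\begin{itemize}
\item $b\equiv1\pmod\Pi$;
\item $b\equiv0$ modulo $z_0\cdots z_\nu$, and modulo each prime that divides $\Omega$ but not $\Pi$;
\item $c_*b\equiv-1\pmod{z^*G}$.
\end{itemize}
They are compatible by \cref{lem:system} and because $c_*\mid\Omega$. They define a progression $b=b_1+b_2n$, where $b_2$ has the same prime factors as $\Omega\,z_0\cdots z_\nu\,z^*G$.

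Call $m_*$, the $m_\rho$, and the $m_a$ with $a\ne a^*$ the \emph{forms}, and let $K$ be their number. They have the shape $cb+1$, with distinct multiples $c$ of $\Pi$. On the progression they are coprime to $\Omega\,z_0\cdots z_\nu$. They are also pairwise coprime, since a common prime factor of two of them divides some $c-c'$ and hence divides $\Omega$. The $W_\iota$ are pairwise coprime and coprime to $\Omega$, and all prime factors of $\kappa$ and the $p_\rho$ divide $\Omega$. It remains to avoid primes $q$ that divide both a form and one of $W_*,W_0,\dots,W_\mu$. The pair $m_*,W_*$ is exempt from this requirement.

Suppose first that $q\mid b_2$ and that $q$ divides a form. Then $q\mid z^*G$, and the form is $m_*$. If $q\mid G$, then $q\nmid W_i$ by \cref{lem:cyc}(c). If $q=z^*$ divided $W_i$, then $p_i\mid q^2-1$ by \cref{lem:cyc}(b). This is impossible, since $q\equiv2\pmod{p_i}$ and $p_i\ge5$.

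Now let $q\nmid b_2$. Call $n$ \emph{bad for $q$} if $q$ divides both a form and $W_*W_0\cdots W_\mu$. We show that infinitely many $n$ are bad for no such $q$. Note that $q>K$, because every prime up to $K$ divides $\Omega$. Each form is divisible by $q$ for exactly one residue of $n$ modulo $q$.

Fix a large $R$. The set of $n$ for which no prime $q\le R$ with $q\nmid b_2$ divides a form is periodic. By Mertens' theorem, its density is at least
\begin{equation}\label{eq:density}
\prod_{K<q\le R}(1-K/q)\asymp(\log R)^{-K}.
\end{equation}

For $q>R$, let $o(q)$ be the order of $\eta$ modulo a prime ideal above $q$. It divides $q^2-1$, so it is coprime to $q$. If $n$ is bad for $q$, then $o(q)$ divides $\Pi b$ or $\Pi m_*$. Each of these two conditions confines $n$ to at most one residue class modulo $o(q)/\gcd(o(q),\Pi c_*b_2)$. So at most $O\big(x/(q\,o(q))+1\big)$ integers $n\le x$ are bad for $q$, and only primes $q=O(x)$ can occur. There are $O(x/\log x)$ such primes. Hence the set of $n$ that are bad for some $q>R$ has upper density
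\[
O\Big(\sum_{q>R}\frac1{q\,o(q)}\Big).
\]

The primes with $o(q)>q^{1/3}$ contribute $O(R^{-1/3})$ to this sum. A prime with $o(q)\le y$ divides $\prod_{1\le r\le y}(L_r-2)\le\eta^{y^2}$, so there are $O(y^2)$ such primes. In particular, only $O(x^{2/3})$ primes $q\le x$ have $o(q)\le q^{1/3}$. By partial summation they too contribute $O(R^{-1/3})$. For large $R$ the total is smaller than \eqref{eq:density}, so the suitable $n$ have positive lower density.
\end{proof}

\end{document}
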